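\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{axiom}{Axiom}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathsf{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}

\title{Descent for $n$-stacks and finite dimensional models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wolfson showed that a local $n$-bundle can be descended along an $(n+1)$-hypercover. We prove that every $n$-stack can be descended along every hypercover, provided that ordinary descent along covers is effective. This condition is also necessary. For manifolds we prove more, for all $n\le\infty$: an $n$-stack with finite dimensional fibers, given on a possibly infinite dimensional hypercover of a finite dimensional base, descends to a finite dimensional $n$-stack whose fibers have the original dimensions. The method characterizes the Banach Lie $n$-groupoids which have finite dimensional models, and gives a global finite dimensional integration of every Lie $n$-algebroid.
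\end{abstract}

\maketitle

\section{Introduction}

A bundle on a cover of a manifold, equipped with gluing data, descends to the manifold. Any cover will do, the original bundle is recovered by pulling back, and the fibers do not change. In higher Lie theory, covers are replaced by hypercovers, and bundles by $n$-stacks: Kan fibrations of simplicial manifolds whose relative horns have unique fillers above dimension $n$.

Given an $n$-stack $p\colon E\to U$ and a hypercover $f\colon U\to X$, the natural candidate for the descended object is Duskin's strictification $\tau_n(fp)$. Wolfson \cite[Theorem 5.7]{W} proved that it is representable when $p$ is a twisted Cartesian product and $f$ is an $(n+1)$-hypercover. In degrees below $n$ the strictification coincides with $E$. Its fibers therefore absorb those of $f$, and it is usually infinite dimensional when $U$ is built from path spaces.

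In Theorem \ref{thm:desc}, we remove both of Wolfson's hypotheses, show that $\tau_n(fp)$ pulls back to $p$ up to weak equivalence, and identify the categories in which this holds. In Theorem \ref{thm:fd}, our main result, we show that descent can be carried out with no change in the dimensions of the fibers. Here $U$ may be any Banach hypercover of a finite dimensional $X$, and $n$ may be infinite.

The proof rests on Theorem \ref{thm:slice}, which turns a finite rank model of the tangent complex of an $n$-stack into a finite dimensional model of the $n$-stack. It has two further consequences. A Banach Lie $n$-groupoid has a finite dimensional model if and only if its tangent complex has one at each point (Theorem \ref{thm:crit}). Every Lie $n$-algebroid integrates to a finite dimensional Lie $\infty$-groupoid with the same base and tangent complex (Theorem \ref{thm:lie}).

The closest earlier work on these questions is that of Rogers and Wolfson \cite{RW}. They introduced locally minimal models, and used Postnikov towers to construct finite dimensional ones for Henriques' integration \cite{Hen} of a finite type $L_\infty$-algebra. The nilpotent case is due to Getzler \cite{Get}. For Lie $n$-algebroids, \v Severa and \v Sira\v n \cite{SS} gave a global integration which is infinite dimensional, and a finite dimensional one which is local. For $n=1$, see \cite{CF,TZ}. Cabrera and del Hoyo \cite{CdH} list finite dimensional integration of general higher Lie algebroids among the open directions of the subject. Descent along hypercovers for bundles of simplicial sheaves, where representability is not at issue, appears in \cite{NSS}. Pridham \cite{Pri} presents geometric $n$-stacks by simplicial objects for finite $n$, without prescribing dimensions.

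\subsection*{Outline}
Section \ref{sec:stacks} fixes notation and collects facts about Kan fibrations. Section \ref{sec:desc} proves the descent theorem in a category with covers. From then on we work with Banach manifolds. Section \ref{sec:tan} reduces questions about tangent vectors to lifting problems for simplicial sets. In Section \ref{sec:slice}, we construct finite dimensional models one degree at a time, following the pattern of the classical construction of minimal fibrations \cite{BGM}. Section \ref{sec:fd} deduces the main theorem, and Section \ref{sec:app} contains the applications.

\section{Higher Stacks}\label{sec:stacks}

As in \cite[Section 2]{W}, $\C$ is a category with a subcategory of covers, subject to four axioms. There is a terminal object $\ast$, and all maps to it are covers. Pullbacks of covers exist and are covers. If $g$ and $fg$ are covers, so is $f$. Covers are effective epimorphisms. The examples are sets with surjections, and smooth, Banach or analytic manifolds with surjective submersions. Manifolds are Hausdorff, and smooth and Banach manifolds are second countable. We enlarge the universe so that $\C$ is small.

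For a map $g\colon E\to X$ of simplicial objects, put
\begin{align*}
M_k(g)&=\hom(\partial\Delta^k,E)\times_{\hom(\partial\Delta^k,X)}X_k,\\
\Lambda^k_i(g)&=\hom(\Lambda^k_i,E)\times_{\hom(\Lambda^k_i,X)}X_k,
\end{align*}
and let $\mu_k(g)$ and $\lambda^k_i(g)$ be the maps from $E_k$ to these limits.

\begin{definition}
The map $g$ is an \emph{$n$-stack} if, for $k>0$ and all $i$, the limit $\Lambda^k_i(g)$ exists and $\lambda^k_i(g)$ is a cover, which is invertible when $k>n$. It is a \emph{hypercover} if, for $k\ge0$, the limit $M_k(g)$ exists and $\mu_k(g)$ is a cover. We call $X$ a \emph{Lie $n$-groupoid} if $X\to\ast$ is an $n$-stack, and a \emph{Lie $n$-group} if also $X_0=\ast$.
\end{definition}

The target of a stack or hypercover will always be a Lie $\infty$-groupoid. So is the source, since hypercovers are $\infty$-stacks and $n$-stacks compose \cite[Theorem 2.17]{W}.

\begin{lemma}[{\cite[Lemmas 2.10 and 2.15]{W}}]\label{lem:rep}
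Let $X$ be a Lie $\infty$-groupoid, and let $E$ and $g\colon E\to X$ be defined in degrees less than $k$. If $\lambda^m_j(g)$ is a cover for $0<m<k$ and all $j$, then $\Lambda^k_i(g)$ exists. If $\mu_m(g)$ is a cover for $m<k$, then $M_k(g)$ exists. In each case the limit is formed by successive pullbacks along covers.
\end{lemma}

Now let $g\colon E\to X$ be a Kan fibration of simplicial sets. A \emph{prism} is a map $\Delta^m\times\Delta^1\to E$. Its restrictions to $\Delta^m\times\{0\}$ and $\Delta^m\times\{1\}$ are its \emph{$0$-end} and \emph{$1$-end}. Two prisms are \emph{parallel} if they have the same image in $X$ and agree on $\partial\Delta^m\times\Delta^1$. We write $e\simeq e'$ if $e$ and $e'$ are the ends of a prism parallel to the constant prism on $e$. This is the usual equivalence relation of fiberwise homotopy rel boundary.

\begin{lemma}\label{lem:kan}\mbox{}
\begin{enumerate}
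\item Let $c\in E_{m+1}$. A simplex $e$ is the $i^{th}$ face of a simplex with the same image as $c$ in $\Lambda^{m+1}_i(g)$ if and only if $e\simeq d_ic$.
\item Let $\xi$ be a prism with ends $e_0,e_1$, and let $e_1'\simeq e_1$. There is a prism parallel to $\xi$ with ends $e_0',e_1'$ if and only if $e_0'\simeq e_0$. The same holds with the roles of the ends exchanged.
\end{enumerate}
\end{lemma}
\begin{proof}
The ``if'' statements are the homotopy extension property, over $X$, for the boundaries of $\Delta^{m+1}$ and of $\Delta^m\times\Delta^1$. For the converses, recall that two solutions of a lifting problem for an anodyne inclusion $S\subset T$ are homotopic over $X$ rel $S$. In (1), apply this to $\Lambda^{m+1}_i\subset\Delta^{m+1}$. In (2), use the ``if'' statement to arrange $e_1'=e_1$, and apply it to
\[
(\partial\Delta^m\times\Delta^1)\cup(\Delta^m\times\{1\})\subset\Delta^m\times\Delta^1.\qedhere
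\]
\end{proof}

We regard objects of $\C$ as sheaves for the topology generated by covers. The next lemma is a form of Deligne's construction of points. It allows us to use such arguments in any $\C$.

\begin{lemma}\label{lem:stalk}
There is a family of functors from sheaves to sets, called \emph{stalks}, which preserve finite limits and epimorphisms, and jointly detect epimorphisms and isomorphisms.
\end{lemma}
\begin{proof}
Let $(Z_i)$ be a directed inverse system in $\C$ whose transition maps are covers. Enlarge it to a system indexed by pairs $(i,S)$, where $S$ is a finite set of covers of objects $Z_j$ with $j\le i$. The term $Z_{(i,S)}$ is the fiber product over $Z_i$ of the pullbacks of these covers. Begin with a single object $Z$, repeat this step countably often, and take the union. In the resulting system, for every cover $W\to Z_i$, some transition map $Z_j\to Z_i$ factors through $W$.

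The functor $F\mapsto\varinjlim F(Z_i)$ therefore preserves finite limits and carries locally surjective maps to surjections. If the germ of a section over $Z$ lifts along a map of sheaves, then the section lifts over a cover of $Z$. As $Z$ varies, these functors thus detect epimorphisms. Finally, a map of sheaves is invertible if it and its diagonal are epimorphisms.
\end{proof}

In particular, stalks preserve images and quotients by equivalence relations. They take $\infty$-stacks to Kan fibrations and hypercovers to trivial fibrations.

\section{Strictification and Descent}\label{sec:desc}

In this section $n$ is finite. Let $g\colon E\to X$ be an $\infty$-stack, and let
\begin{equation}\label{eq:P}
P_k=E_k\times_{\Lambda^{k+1}_0(g)}E_{k+1}
\end{equation}
be the object of pairs $(e,c)$ such that $c$ and $s_0e$ have the same relative horn. Let $R\subset E_n\times E_n$ be the sheaf image of $P_n$ under $(e,c)\mapsto(e,d_0c)$. By Lemma \ref{lem:kan}, its stalks are the relation $\simeq$.

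\begin{definition}
Let $Q_k$ be the quotient sheaf of $E_k$ in which $x$ and $y$ are identified when $gx=gy$, $\theta^*x=\theta^*y$ for all $\theta\colon[j]\to[k]$ with $j<n$, and $(\theta^*x,\theta^*y)\in R$ for all $\theta\colon[n]\to[k]$. This gives a factorization of $g$ as
\[
E\xrightarrow{\ q\ }Q\xrightarrow{\ \tau_n(g)\ }X,
\]
with $Q_k=E_k$ for $k<n$ and $Q_n=E_n/R$. We say that the \emph{$n$-strictification} $\tau_n(g)$ \emph{exists} if $Q_n$ is representable and $q_n$ is a cover.
\end{definition}

The following is \cite[Proposition 4.5]{W}. We include a proof, which also shows that our $Q$ agrees with the one defined there.

\begin{proposition}\label{prop:tn}
If $\tau=\tau_n(g)$ exists, then every $Q_k$ is representable and $\tau$ is an $n$-stack.
\end{proposition}
\begin{proof}
We first show on stalks that $\lambda^k_i(\tau)$ is bijective for $k>n$. Suppose that $x,y\in E_k$ have the same image in $\Lambda^k_i(\tau)$. If $k>n+1$, the horn contains the $n$-skeleton of $\Delta^k$, so $qx=qy$. If $k=n+1$, Lemma \ref{lem:kan}(1) lets us replace the faces $d_jx$, $j\ne i$, by the faces $d_jy$, one at a time and without changing $d_ix$. It then gives $d_ix\simeq d_iy$, so again $qx=qy$.

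It follows that $q$ is a Kan fibration. Indeed, a lifting problem of dimension at most $n$ is solved by any representative, and one of greater dimension by any filler over $X$. Since $q$ is onto, every horn in $Q$ lifts to $E$, where it can be filled over $X$. Thus $\lambda^k_i(\tau)$ is also surjective.

For $k\le n$, the map $\lambda^k_i(\tau)$ is a cover because $q_k$ and $\lambda^k_i(g)$ are. For $k>n$, Lemma \ref{lem:rep} shows inductively that $Q_k\cong\Lambda^k_i(\tau)$ is representable.
\end{proof}

Let $V\to M$ be a cover. A \emph{descent datum} on a map $a\colon Z\to V$ is an equivalence relation $R$ on $Z$ such that $(z,z')\mapsto(z,az')$ defines an isomorphism $R\to Z\times_MV$. One sees on stalks that
\begin{equation}\label{eq:dd}
Z\cong(Z/R)\times_MV .
\end{equation}
In particular, $Z\to Z/R$ is a cover whenever $Z/R$ is representable.

\begin{axiom}[Effective descent]\label{ax:eff}
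For every descent datum, the sheaf $Z/R$ is representable.
\end{axiom}

\begin{proposition}
Axiom \ref{ax:eff} holds for sets, and for smooth, Banach and analytic manifolds.
\end{proposition}
\begin{proof}
The case of sets is clear. For manifolds, suppose first that $V\to M$ has a section. Let $r\colon Z\to Z$ send each point to the unique equivalent point lying over this section. Then $r$ is an idempotent map of manifolds. Its image $Z'$ is a submanifold, by an argument of H.~Cartan: in a chart centered at a fixed point, where $r$ has derivative $D$, the map $\psi=D\circ r+(1-D)\circ(1-r)$ is a local isomorphism with $\psi\circ r=D\circ\psi$. The descent datum gives $Z\cong Z'\times_MV$, so $Z\to Z'$ is a cover with kernel pair $R$.

In general $V\to M$ has local sections, and the local quotients glue. The result is Hausdorff because $M$ and the local quotients are. It is an open image of $Z$, so it is second countable if $Z$ is.
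\end{proof}

\begin{theorem}[Descent for $n$-stacks]\label{thm:desc}
Suppose that Axiom \ref{ax:eff} holds in $\C$. Let $p\colon E\to U$ be an $n$-stack and $f\colon U\to X$ a hypercover. Then $\tau_n(fp)\colon Q\to X$ exists, and the square
\begin{equation}\label{eq:sq}
\vcenter{\xymatrix{E_k\ar[r]^p\ar[d]_{\mu_k(q)}&U_k\ar[d]^{\mu_k(f)}\\ M_k(q)\ar[r]&M_k(f)}}
\end{equation}
is a pullback for all $k\ge n$. In particular, $q\colon E\to Q$ is a hypercover.

Conversely, if $\tau_0(fp)$ exists for every $0$-stack $p$ and hypercover $f$, then Axiom \ref{ax:eff} holds.
\end{theorem}

The point is that homotopy rel boundary is itself a descent datum.

\begin{lemma}\label{lem:key}
Let $p$ be an $n$-stack and $f$ a hypercover of simplicial sets, and let $\simeq$ refer to $fp$. Suppose that $e\in E_k$ and $u\in U_k$ have the same image in $M_k(f)$. Then there is $e'\simeq e$ with $pe'=u$. If $k=n$, it is unique.
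\end{lemma}
\begin{proof}
Because $f$ is a trivial fibration, $pe$ and $u$ are homotopic rel boundary over $X$. Lift the homotopy along $p$, starting at $e$ and keeping the boundary fixed. Its other end is $e'$. This step uses only that $p$ is a Kan fibration.

For uniqueness, let $e\simeq e'$ be $n$-simplices with $pe=pe'=u$. By Lemma \ref{lem:kan}(1), there is $c\in E_{n+1}$ with $d_0c=e'$ and with the same image as $s_0e$ in $\Lambda^{n+1}_0(fp)$. Then $c$ and $s_0u$ have the same image in $M_{n+1}(f)$. By the first part, there is $c'\simeq c$ with $pc'=s_0u$. Now $c'$ and $s_0e$ have the same image in $\Lambda^{n+1}_0(p)$. Since $p$ is an $n$-stack, they are equal. Hence $e'=d_0c'=e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:desc}]
Applied to stalks, Lemma \ref{lem:key} says that $R$ is a descent datum on $p_n\colon E_n\to U_n$ for the cover $\mu_n(f)$. Therefore $\tau=\tau_n(fp)$ exists. As $M_n(q)=Q_n$, the square \eqref{eq:sq} is a pullback for $k=n$, by \eqref{eq:dd}.

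For $k>n$ we argue by induction, on stalks. An element of the pullback consists of a boundary $b=(b_0,\dots,b_k)$ in $E$ and fillers $z\in Q_k$ of $qb$ and $u\in U_k$ of $pb$, with $\tau z=fu$. There is exactly one $e\in E_k$ with $pe=u$ and $d_ie=b_i$ for $i>0$. Since $\tau$ is an $n$-stack, $qe=z$. The simplices $d_0e$ and $b_0$ now have the same boundary, the same image in $Q$, and the same image in $U$. By the case $k-1$, they are equal. This completes the induction. Lemma \ref{lem:rep} then shows, degree by degree, that $M_k(q)$ exists and that $\mu_k(q)$ is a cover.

For the converse, take a descent datum $R$ on $Z\to V$. Let $f$ be the augmentation of the nerve of $V\to M$, and let $p$ be the map from the nerve of $R$ to this nerve. Then $f$ is a hypercover, $p$ is a $0$-stack, and $Q_0=Z/R$.
\end{proof}

Both $E$ and $f^*Q$ are hypercovers of $Q$. The canonical map $E\to f^*Q$ over $U$ is thus a weak equivalence on stalks, so $\tau_n(fp)$ pulls back to $p$.

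\section{Tangent Complexes}\label{sec:tan}

From now on, $\C$ is the category of Banach manifolds. A manifold is \emph{finite dimensional} if each of its components is. We often denote a map and its derivative by the same letter.

A continuous linear map is \emph{split surjective} if it has a continuous linear right inverse. This is an open condition, and submersions are the maps with split surjective derivatives. A pullback $Z\times_WZ'$ is \emph{transversal} if $TZ\oplus TZ'\to TW$ is split surjective at each of its points. It is then a manifold, and its tangent spaces are the pullbacks of the tangent spaces.

A fiberwise split surjective map of vector bundles has smooth right inverses locally. Over a finite dimensional base, partitions of unity show that any bundle map lifts through it, and that the lift may be prescribed over a closed submanifold.

\begin{definition}
For an $\infty$-stack $g\colon E\to X$, let
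\[
\A_k(g)=\{\ve\in TE_k\mid g\ve=0,\ d_i\ve=0\text{ for }i>0\}.
\]
For $k>0$ this is the vector bundle $\ker T\lambda^k_0(g)$. For $k=0$ it is a vector bundle if $g_0$ is a submersion. The maps $d_0\colon\A_k(g)\to\A_{k-1}(g)$ satisfy $d_0d_0=0$. Restricting to totally degenerate simplices gives the \emph{tangent complex} $A(g)$ on $E_0$. When $X=\ast$, we write $A(E)$. We denote the bundle $s_0^*\A_{k+1}(g)$ on $E_k$, and its pullbacks, by $B$.
\end{definition}

The simplex $\Delta^k$ is built from its zeroth vertex by attaching $\binom kj$ simplices along $\Lambda^j_0$, for $j=1,\dots,k$ in turn. Hence $E_k\to E_0\times_{X_0}X_k$ is a composite of pullbacks of the maps $\lambda^j_0(g)$. If $g_0$ is a submersion, then so is every $g_k$. If moreover each $\A_j(g)$ has constant finite rank, then the fibers of $g_k$ have dimension
\begin{equation}\label{eq:dim}
\sum_{j=0}^k\binom kj\rk\A_j(g).
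\end{equation}

Let $F$ be a Banach vector bundle on a finite dimensional manifold $S$. For a manifold $Z$, write $Z(S)$ for the set of smooth maps $S\to Z$, and $Z\an F$ for the set of smooth bundle maps $F\to TZ$ covering such maps. The functor $Z\mapsto Z\an F$ preserves transversal pullbacks, and hence the limits of Lemma \ref{lem:rep}.

\begin{lemma}\label{lem:gF}
If $g\colon E\to X$ is an $\infty$-stack, then
\[
g_F\colon E\an F\to E(S)\times_{X(S)}X\an F
\]
is a Kan fibration of simplicial sets. Two $k$-simplices $\ve,\ve'$ covering the same map $e\colon S\to E_k$ satisfy $\ve\simeq\ve'$ if and only if $\ve'=\ve+d_0\theta$ for a bundle map $\theta\colon F\to e^*B$.
\end{lemma}
\begin{proof}
A relative horn of $g_F$ consists of a map $e\colon S\to E_k$ and a bundle map $F\to T\Lambda^k_i(g)$ covering $\lambda^k_i(g)e$. It has a filler because $\lambda^k_i(g)$ is a submersion. The simplices with the same relative zeroth horn as $s_0\ve$ are the sums $s_0\ve+\theta$. The second claim therefore follows from Lemma \ref{lem:kan}(1).
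\end{proof}

For a map $\phi\colon Y\to E$ of Lie $\infty$-groupoids, the mapping path space $Y\times_EE^{\Delta^1}$ is formed by pullbacks along covers. It is a hypercover of $Y$, and the free endpoint makes it an $\infty$-stack over $E$. The map $\phi$ is a \emph{weak equivalence} if this $\infty$-stack is a hypercover. See \cite{RZ}, where this is shown to agree with the stalkwise notion, and also \cite{BG}. We view a Banach space as a bundle over a point.

\begin{lemma}\label{lem:we}
A map $\phi$ is a weak equivalence if and only if $\phi\an F$ is a weak homotopy equivalence for every Banach space $F$. Hypercovers are weak equivalences.
\end{lemma}
\begin{proof}
The functor $\an F$ preserves mapping path spaces. It therefore suffices to show that an $\infty$-stack $g$ is a hypercover if and only if every $g\an F$ is a weak homotopy equivalence. Now $g\an0$ is the underlying map of simplicial sets, and $g\an F$ is $g_F$ followed by a pullback of $g\an0$. So the second condition holds exactly when $g\an0$ and all $g_F$ are trivial fibrations. Once $M_k(g)$ is given by Lemma \ref{lem:rep}, the lifting property of $g\an0$ in degree $k$ says that $\mu_k(g)$ is surjective. That of all the $g_F$ says that its derivative is split surjective. The claim follows by induction on $k$.
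\end{proof}

Homotopy equivalences of complexes of Banach spaces are understood to be given by continuous maps and homotopies.

\begin{lemma}\label{lem:inv}
Let $g'\colon E'\to X'$ and $g\colon E\to X$ be $\infty$-stacks. Let $\phi\colon E'\to E$ and $\psi\colon X'\to X$ be weak equivalences with $g\phi=\psi g'$. Then $A(g')_e\to A(g)_{\phi e}$ is a homotopy equivalence for each $e\in E_0'$.
\end{lemma}
\begin{proof}
Let $F$ be a Banach space. By Lemma \ref{lem:we}, the map from $g'_F$ to $g_F$ is a weak homotopy equivalence on total spaces. It is one on bases too, since these are homotopy pullbacks. Hence it is one on fibers. The fiber of $g'_F$ over $(e,0)$ is a simplicial abelian group with normalized complex $\Hom(F,A(g')_e)$, and likewise for $g_F$.

Thus $\Hom(F,C)$ is acyclic for all $F$, where $C$ is the cone of the map in question. Taking for $F$ the cycles $Z_k(C)$, we find that $C_{k+1}\to Z_k(C)$ is split surjective for all $k$. So $C$ is contractible.
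\end{proof}

We will also need to patch maps into a Banach manifold.

\begin{lemma}\label{lem:patch}
Let $\pi\colon N\to H$ be a submersion with $H$ finite dimensional, let $L\subset H$ be closed, and let $\ell\in\{0,1\}$. Suppose given sections of $\pi$ over open sets which cover $L$, any two of which have the same $\ell$-jet at each point of $L$ where both are defined. Then some section over a neighborhood of $L$ has these $\ell$-jets along $L$.
\end{lemma}
\begin{proof}
Let $\mathcal F$ be the restriction to $L$ of the sheaf of sections of $\pi$ having the prescribed jets at the points of $L$. Near a point of $L$, write $\pi$ as a projection and subtract one of the given sections. This identifies $\mathcal F$ locally with the sheaf of germs of Banach space valued functions whose $\ell$-jets vanish on $L$. The latter is a module over $C^\infty_H|_L$, so it is soft. On a paracompact space, softness of a sheaf of sets is a local property \cite[II, Th\'eor\`eme 3.4.1]{God}. Hence $\mathcal F$ is soft, and has a global section. This section extends to a neighborhood of the closed set $L$ by \cite[II, Th\'eor\`eme 3.3.1]{God}.
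\end{proof}

\section{Finite Dimensional Models}\label{sec:slice}

In this section $1\le n\le\infty$, $X$ is a finite dimensional Lie $\infty$-groupoid, and $g\colon E\to X$ is an $n$-stack such that $g_0$ is a submersion. On points of $E_k$, the relation $\simeq$ refers to the underlying Kan fibration. The letter $v$ denotes the last vertex of a simplex.

\begin{definition}
A \emph{slice} of $g$ consists of the following data.
\begin{enumerate}
\item A finite dimensional manifold $Y_0$ and a map $\phi_0\colon Y_0\to E_0$, such that $g\phi_0$ is a submersion and every $e\in E_0$ satisfies $e\simeq\phi_0y$ for some $y$.
\item A complex $(V,\partial)$ of finite rank vector bundles on $Y_0$, in degrees $0$ to $n$, with $V_0=\ker T(g\phi_0)$.
\item A chain map $\iota\colon V\to\phi_0^*A(g)$ which is given by $T\phi_0$ in degree $0$ and is a homotopy equivalence at every point.
\end{enumerate}
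\end{definition}

\begin{theorem}\label{thm:slice}
Given a slice of $g$, the map $\phi_0$ extends to a weak equivalence $\phi\colon Y\to E$ such that $Y$ is finite dimensional, $h=g\phi$ is an $n$-stack, and $\A_k(h)\cong v^*V_k$ compatibly with the differentials. In particular, $A(h)\cong V$.
\end{theorem}

We will choose $Y_k$ to be a transversal to homotopy rel boundary in
\[
N_k=M_k(\phi)=\hom(\partial\Delta^k,Y)\times_{\hom(\partial\Delta^k,E)}E_k .
\]
The homology of $V$ may jump, so the homotopy classes need not have constant codimension. To obtain transversals of the right dimension, we transport $V_k$ from the last vertex of each simplex along a prism.

For points of $N_m$, write $(b,e)\simeq(b,e')$ if $e\simeq e'$. Define $\rho\colon B\to TN_m$ by $\rho(\theta)=(0,d_0\theta)$. Define $\kappa\colon\Delta^m\times\Delta^1\to\Delta^m$ by $\kappa(i,0)=i$ and $\kappa(i,1)=m$. The maps $\kappa$ commute with the inclusions of the zeroth faces.

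A \emph{$k$-stage} is an extension of $\phi_0$ to a map $\phi\colon Y\to E$ of $k$-truncated simplicial manifolds, with $Y$ finite dimensional, together with the following properties and data for each $m\le k$. We put $h=g\phi$ and $\mu_m=\mu_m(\phi)$.
\begin{itemize}
\item[(S1)] The limit $N_m$ is formed by transversal pullbacks. If $m>0$, the maps $\lambda^m_i(h)$ are covers.
\item[(S2)] Every $\nu\in N_m$ satisfies $\nu\simeq\mu_m(y)$ for some $y\in Y_m$.
\item[(S3)] The map $(\mu_m,\rho)\colon TY_m\oplus B\to TN_m$ is split surjective at every point of $Y_m$.
\item[(S4)] We are given an isomorphism $\alpha_m\colon v^*V_m\to\A_m(h)$ of bundles on $Y_m$, and a prism $\xi_m$ in $E\an{v^*V_m}$ with $0$-end $\phi\alpha_m$. For $m=0$, these are the identity and the constant prism. For $m>0$, we have $d_0\alpha_m=\alpha_{m-1}\partial$, and $\xi_m$ is admissible over $\mu_m$.
\end{itemize}
Admissibility is defined recursively. Let $S$ be finite dimensional and let $\nu=(b,e)\colon S\to N_m$ be smooth. A prism $\Delta^m\times\Delta^1\to E\an{v^*V_m}$ is \emph{admissible over $\nu$} if it lies over $(e\kappa,0)$ in the fibration of Lemma \ref{lem:gF}, and restricts to
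\begin{equation}\label{eq:adm}
\iota\ \text{ on }\Delta^m\times\{1\},\qquad
0\ \text{ on }\Lambda^m_0\times\Delta^1,\qquad
\xi_{m-1}\partial\ \text{ on }\partial_0\Delta^m\times\Delta^1 .
\end{equation}
In the last expression, $\partial$ is regarded as a bundle map covering $b_0\colon S\to Y_{m-1}$.

A slice is a $0$-stage, with $N_0=E_0$. Condition (S3) holds because $g\phi_0$ is a submersion and $V_0\oplus A_1(g)\to A_0(g)$ is split surjective. In the next four lemmas, we fix a $(k-1)$-stage, with $k\ge1$. By Lemma \ref{lem:rep}, each $\Lambda^k_i(h)$ is a finite dimensional manifold.

\begin{lemma}\label{lem:N}
The limit $N_k$ is formed by transversal pullbacks, and each projection $\pi_i\colon N_k\to\Lambda^k_i(h)$ is a cover.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{eq:N}
\Lambda^k_i(\phi)=\Lambda^k_i(h)\times_{\Lambda^k_i(g)}E_k,\qquad
N_k=Y_{k-1}\times_{N_{k-1}}\Lambda^k_i(\phi).
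\end{equation}
The first is a manifold which covers $\Lambda^k_i(h)$, with vertical tangent spaces $\ker T\lambda^k_i(g)$. Its map to $N_{k-1}$ sends a vertical vector $\theta'$ to $(0,d_i\theta')$.

Consider a point of the second pullback, with components $y\in Y_{k-1}$ and $e\in E_k$, so that $\phi y=d_ie$. Let $F$ be the tangent space of $N_{k-1}$ at $\mu_{k-1}(y)$. By (S3), $1_F=\mu_{k-1}\eta+\rho\theta$ for some $\eta\colon F\to T_yY_{k-1}$ and $\theta\colon F\to B_{\phi y}$. Lemma \ref{lem:gF} gives $d_0\theta\simeq0$. Apply Lemma \ref{lem:kan}(1) to $g_F$ and the zero map $F\to T_eE_k$. We obtain $\theta'\colon F\to\ker T_e\lambda^k_i(g)$ with $d_i\theta'=d_0\theta$. Therefore
\[
T_yY_{k-1}\oplus\ker T_e\lambda^k_i(g)\to TN_{k-1}
\]
is split surjective. This shows that the second pullback is transversal. Since only vertical vectors of $\Lambda^k_i(\phi)$ were used, it also shows that $\pi_i$ is a submersion.

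For surjectivity, lift a point of $\Lambda^k_i(h)$ to $\Lambda^k_i(\phi)$, and let $e\in E_k$ be the chosen filler. By (S2), the missing face can be filled by some $y\in Y_{k-1}$ with $\phi y\simeq d_ie$. By Lemma \ref{lem:kan}(1), we can change the filler so that $d_ie=\phi y$.
\end{proof}

Put $H=\Lambda^k_0(h)$, $\pi=\pi_0$ and $K=\ker T\pi$. A vector in $K$ at $(b,e)$ consists of $\ve\in\A_k(g)_e$ and a vector $\beta\in T_{b_0}Y_{k-1}$ with vanishing faces, such that $\phi\beta=d_0\ve$. Then $h\beta=0$, so $\beta=\alpha_{k-1}z$ for a unique $z$. Thus
\[
K_{(b,e)}=\{(z,\ve)\in(V_{k-1})_v\oplus\A_k(g)_e\mid\partial z=0,\ d_0\ve=\phi\alpha_{k-1}z\}.
\]
Note that $\rho$ takes values in $K$. A bundle map $w\colon v^*V_k\to\nu^*K$ is \emph{admissible} if $w=(\partial,\omega)$, where $\omega$ is the $0$-end of an admissible prism over $\nu$. This property is preserved by restriction to submanifolds of $S$.

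\begin{lemma}\label{lem:adm}
Let $\nu\colon S\to N_k$ be smooth, with $S$ finite dimensional.
\begin{enumerate}
\item There is an admissible map $w$ over $\nu$.
\item The admissible maps over $\nu$ are exactly the maps $w+\rho\theta$, where $\theta\colon v^*V_k\to B$ is a bundle map.
\item The map $(w,\rho)\colon v^*V_k\oplus B\to\nu^*K$ is split surjective at every point.
\item If $k\ge n$, then $w$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:adm}, the prism $\xi_{k-1}z$ vanishes on $\partial\Delta^{k-1}\times\Delta^1$ whenever $\partial z=0$. As $\partial\partial=0$ and $\iota$ is a chain map, the three prescriptions \eqref{eq:adm} for $m=k$ agree on their overlaps. The inclusion of their union in $\Delta^k\times\Delta^1$ is anodyne. Lemma \ref{lem:gF} therefore provides an admissible prism $\xi$, with $0$-end $\omega$. This proves (1). The admissible prisms are those parallel to $\xi$ with the same $1$-end, so (2) follows from Lemmas \ref{lem:kan}(2) and \ref{lem:gF}.

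For (3) and (4), we may take $S$ to be a point. Let $F=K_\nu$, and write its identity map as $(z,\ve)$. The maps
\[
\ve\ \text{ on }\Delta^k\times\{0\},\qquad
0\ \text{ on }\Lambda^k_0\times\Delta^1,\qquad
\xi_{k-1}z\ \text{ on }\partial_0\Delta^k\times\Delta^1
\]
agree on their overlaps. They extend to a prism $\xi'$ in $E\an F$ over $(e\kappa,0)$. Its $1$-end is a map $a\colon F\to A_k(g)_{\phi v}$ with $d_0a=\iota z$. Thus $(z,a)$ takes values in the cycles of the cone of $\iota$. The cone is contractible, so there are continuous linear maps $u\colon F\to(V_k)_v$ and $a'\colon F\to A_{k+1}(g)_{\phi v}$ with
\[
z=\partial u,\qquad a=\iota u+d_0a'.
\]
The prisms $\xi u$ and $\xi'$ are parallel, and their $1$-ends satisfy $\iota u\simeq a$. By Lemma \ref{lem:kan}(2), $\omega u\simeq\ve$. Hence $\ve=\omega u+d_0\theta$ for some $\theta\colon F\to B$. The pair $(u,\theta)$ is a right inverse of $(w,\rho)$.

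If $k\ge n$, then $B=0$ and $V_{k+1}=0$. By (3), $w$ is surjective. Suppose that $wu=0$ for a vector $u$. Then $\partial u=0$, and $\xi u$ is parallel to the zero prism and has $0$-end zero. So $\iota u\simeq0$, which means $\iota u=0$. As $\iota$ is injective on homology and $V_{k+1}=0$, we conclude that $u=0$.
\end{proof}

\begin{lemma}\label{lem:thick}
Let $\varsigma$ be a section of $\pi$ over an open set $O\subset H$. There are an open neighborhood $W$ of the zero section $O$ in $\varsigma^*v^*V_k$, a map $\Phi\colon W\to N_k$ over $H$ which extends $\varsigma$, and an isomorphism
\[
\alpha\colon\Phi^*v^*V_k\to\ker(TW\to TH)
\]
such that $\Phi\alpha$ is admissible over $\Phi$.
\end{lemma}
\begin{proof}
Choose an admissible map $w$ over $\varsigma$. In a chart in which $\pi$ is a projection, the formula $(x,u)\mapsto\varsigma(x)+w(u)$ defines a local extension of $\varsigma$ over $H$ with vertical derivative $w$ along $O$. These extensions have the same $1$-jets along $O$. Apply Lemma \ref{lem:patch} to the pullback of $\pi$ to the total space of $\varsigma^*v^*V_k$. We obtain $\Phi$ on a neighborhood $W$ of $O$.

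Let $\A=\ker(TW\to TH)$. By Lemma \ref{lem:adm}(3), the map $(\Phi,\rho)\colon\A\oplus B\to\Phi^*K$ is split surjective along $O$. We shrink $W$ so that this holds everywhere. Choose an admissible map $w'$ over $\Phi$. By Lemma \ref{lem:adm}(2), $w'|_O=w+\rho\theta_0$ for some $\theta_0$. So $(1,\theta_0)$ lifts $w'|_O$ through $(\Phi,\rho)$. Extend it to a lift $(\alpha,\theta)$ of $w'$. Since $\alpha$ is the identity along $O$, it is invertible after shrinking $W$ again. Finally, $\Phi\alpha=w'-\rho\theta$ is admissible by Lemma \ref{lem:adm}(2).
\end{proof}

We call $(W,\Phi,\alpha)$ a \emph{thickening} of $\varsigma$. Because $W\to H$ is a submersion, Lemma \ref{lem:adm}(3) shows that
\begin{equation}\label{eq:trans}
(\Phi,\rho)\colon TW\oplus B\to TN_k\quad\text{is split surjective at every point of }W.
\end{equation}

One of our thickenings must contain all the degenerate simplices. For $0\le j<k$, let $\sigma_j\colon Y_{k-1}\to N_k$ send $y$ to $(b,s_j\phi y)$, where $b$ is the boundary which the simplicial identities prescribe for $s_jy$. With these degeneracies, $Y_0,\dots,Y_{k-1},N_k$ form a $k$-truncated simplicial manifold. The next proof uses Moore's device for filling horns in a simplicial group. A related extension, near the units of a simplicial manifold, appears in \cite[Section 2]{CdH}.

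\begin{lemma}\label{lem:deg}
Let $t_j=\pi\sigma_j$. There is a section $\varsigma$ of $\pi$, defined on a neighborhood of the images of the $t_j$, such that $\varsigma t_j=\sigma_j$ for all $j$.
\end{lemma}
\begin{proof}
The face map $d_{j+1}$ is defined on $H$, and $d_{j+1}t_j=1$. So $t_j$ is injective, and $r_j=t_jd_{j+1}$ is a smooth retraction of $H$ onto the closed set $L_j=t_j(Y_{k-1})$. For $i<j$, the simplicial identities give
\begin{equation}\label{eq:ret}
\sigma_jd_{j+1}t_i=\sigma_js_id_j=\sigma_is_{j-1}d_j .
\end{equation}
Applying $\pi$, we see that $r_j(L_i)\subset L_i$. If $t_iy=t_jy'$, then $t_iy=r_jt_iy=t_is_{j-1}d_jy$. Hence $y=s_{j-1}d_jy$, and \eqref{eq:ret} gives $\sigma_jy'=\sigma_iy$. The $\sigma_j$ therefore define a continuous section of $\pi$ over $L=\bigcup L_j$.

By Lemma \ref{lem:patch} with $\ell=0$, it suffices to extend this section smoothly near each $x\in L$. We work with germs at $x$, and discard the $L_j$ which do not contain $x$. In a chart in which $\pi$ is a projection, the section is a Banach space valued function $u$ on $L$, and each $u\circ r_j$ is smooth. Start with $\tilde u=0$. For each $j$ in increasing order, replace $\tilde u$ by
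\[
\tilde u+(u-\tilde u)\circ r_j .
\]
This makes $\tilde u$ equal to $u$ on $L_j$. It preserves their equality on $L_i$ for $i<j$, because $r_j(L_i)\subset L_i$. The final $\tilde u$ is the required extension.
\end{proof}

One more observation keeps the manifolds second countable. It also applies when $k=0$.

\begin{lemma}\label{lem:open}
If $\Phi\colon W\to N_k$ satisfies \eqref{eq:trans}, then the set of $\nu$ such that $\nu\simeq\Phi(y)$ for some $y$ is a neighborhood of $\Phi(W)$.
\end{lemma}
\begin{proof}
The cover $P_k\to E_k$ of \eqref{eq:P} has the section $e\mapsto(e,s_0e)$, along which its vertical tangent bundle is $B$. Write $\Phi(y)=(b,e)$, and define $W\times_{E_k}P_k\to N_k$ by $(y,c)\mapsto(b,d_0c)$. Its image is the set in question. Along the section its derivative is $(\Phi,\rho)$, so it is a submersion there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slice}]
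\textbf{Step 1: Extend a $(k-1)$-stage, for $k<n$.}
A local section of $\pi$ passes through each point of $N_k$. Choose a thickening of each. Since $N_k$ is second countable, Lemma \ref{lem:open} shows that countably many of these thickenings meet every $\simeq$-class. Let $Y_k$ be their disjoint union, together with a thickening $W^0$ of the section in Lemma \ref{lem:deg}.

The maps $\Phi$ define $\mu_k\colon Y_k\to N_k$, and hence the face maps and $\phi_k$. Define $s_j$ to be $t_j$ followed by the zero section of $W^0$. Then $\mu_ks_j=\sigma_j$. This gives the identities for $d_is_j$ and the equation $\phi s_j=s_j\phi$. The identities between degeneracies hold because they hold for the $t_j$.

Conditions (S2), (S3) and (S4) hold by construction, by \eqref{eq:trans}, and by Lemma \ref{lem:thick}. For (S1), note that $\lambda^k_i(h)=\pi_i\mu_k$. The cover $\pi_i$ is constant on $\simeq$-classes, and its derivative kills the image of $\rho$. So $\lambda^k_i(h)$ is surjective by (S2), and a submersion by (S3).

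\textbf{Step 2: Extend a $(k-1)$-stage, for $k\ge n$.}
Lemma \ref{lem:adm}(4), applied to points, shows that $N_k$ is finite dimensional. Put $Y_k=N_k$ and $s_j=\sigma_j$, and let $\alpha_k$ be an admissible map over the identity. Conditions (S2) and (S3) are trivial, while (S1) and (S4) follow from Lemmas \ref{lem:N} and \ref{lem:adm}(4).

If $k>n$, then $\mu_{k-1}$ is also invertible. By \eqref{eq:N}, $\lambda^k_i(h)$ is then a pullback of the isomorphism $\lambda^k_i(g)$. The induction thus produces a finite dimensional $n$-stack $h\colon Y\to X$ with the required bundles $\A_k(h)$.

\textbf{Step 3: Show that $\phi$ is a weak equivalence.}
We use a standard criterion. A map of Kan complexes is a weak homotopy equivalence if every simplex of the target, with a given lift of its boundary, is homotopic rel boundary to the image of a filler of that lift. By (S2), the criterion applies to $\phi\an0$.

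For a Banach space $F$, the maps $Y\an F\to Y\an0$ and $E\an F\to E\an0$ are Kan fibrations. On the fibers over a vertex $y$, the map $\phi\an F$ is
\[
\Hom(F,T_yY_\bullet)\to\Hom(F,T_{\phi y}E_\bullet).
\]
By Lemma \ref{lem:gF} and (S3) at the degeneracies of $y$, the criterion applies to this map as well. Hence $\phi\an F$ is a weak homotopy equivalence. Lemma \ref{lem:we} completes the proof.
\end{proof}

\section{Descent without Change of Dimension}\label{sec:fd}

Let $p\colon E\to U$ be an $n$-stack and $f\colon U\to X$ a hypercover of Banach Lie $\infty$-groupoids. For finite $n$, let $q\colon E\to Q$ and $\tau=\tau_n(fp)$ be as in Theorem \ref{thm:desc}. For $n=\infty$, put $Q=E$ and $\tau=fp$.

\begin{theorem}[Finite dimensional descent]\label{thm:fd}
Let $1\le n\le\infty$. Suppose that $X$ is finite dimensional, and that each $p_k$ is a submersion with finite dimensional fibers. Choose a surjective local diffeomorphism $X'\to X_0$ with a lift $X'\to U_0$. Then there are a finite dimensional $n$-stack $h\colon Y\to X$ and a weak equivalence $Y\to Q$ over $X$, with the following properties.
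\begin{enumerate}
\item The maps $f^*Y\to f^*Q\leftarrow E$ are weak equivalences of $n$-stacks over $U$.
\item $Y_0=X'\times_{U_0}E_0$, and $A(h)$ is isomorphic to the pullback of $A(p)$ to $Y_0$.
\item If, for each $k$, the fibers of $p_k$ have a constant dimension $\delta_k$, then the fibers of $h_k$ have dimension $\delta_k$.
\end{enumerate}
\end{theorem}

Such an $X'$ always exists, because $f_0$ has local sections. For $n=0$, the square \eqref{eq:sq} shows that $\tau$ itself has the same fibers as $p$.

\begin{proof}
We construct a slice of $\tau$. Since $n\ge1$, we have $Q_0=E_0$, and $\tau$ is given on vertices by the submersion $f_0p_0$. Let $Y_0=X'\times_{U_0}E_0$, let $\phi_0$ be its projection to $E_0$, and let $V=\phi_0^*A(p)$. Then $Y_0$ is finite dimensional, and $Y_0\to X_0$ is a submersion with vertical tangent bundle $V_0$. The complex $V$ has finite rank in each degree and vanishes above degree $n$.

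The existence part of Lemma \ref{lem:key}, with $k=0$, shows that $\phi_0$ meets every $\simeq$-class. The hypercovers $q$ and $f$ satisfy $\tau q=fp$. They induce a chain map $\iota\colon V\to\phi_0^*A(\tau)$, which is a homotopy equivalence at each point by Lemma \ref{lem:inv}. So we have a slice, and Theorem \ref{thm:slice} gives $Y$ and (2).

Pullbacks of hypercovers exist and are hypercovers \cite[Theorem 2.12]{W}. Hence (1) follows from the two-out-of-three property, which holds by Lemma \ref{lem:we}.

For (3), apply the Dold--Kan theorem to the vertical tangent spaces of $p$ at the degeneracies of $e\in E_0$. It gives $\delta_k=\sum_j\binom kj\dim A_j(p)_e$ for all $k$. So each $A_j(p)$ has constant rank, and $\A_j(h)\cong v^*V_j$ has the same rank. Now apply \eqref{eq:dim} to $h$.
\end{proof}

\begin{example}
Let $X$ be a finite dimensional Lie $m$-group, let $\Gamma$ be a finite dimensional abelian Lie group, and let $1\le n<\infty$. Consider a cocycle $U\to K(\Gamma,n+1)$ on any Banach hypercover $U$ of $X$. The pullback of the universal $K(\Gamma,n)$-bundle is an $n$-stack over $U$ \cite[Theorems 2.17 and 6.7]{W}. Taking $X'=\ast$, we obtain the corresponding extension of $X$ as a Lie $\max(m,n)$-group $Y$. The fibers of $Y_k\to X_k$ have dimension $\binom kn\dim\Gamma$. The construction in \cite[Section 7]{W} retains $U_k$ in degrees $k<n$, so it needs a cocycle on a hypercover which is finite dimensional in these degrees.
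\end{example}

\section{Finite Dimensional Lie $n$-Groupoids}\label{sec:app}

We now apply Theorem \ref{thm:slice} with $X=\ast$. Call a complex of Banach spaces \emph{Fredholm} if it is homotopy equivalent to a complex which is finite dimensional in each degree.

\begin{theorem}\label{thm:crit}
Let $E$ be a Banach Lie $n$-groupoid, with $1\le n\le\infty$. The following are equivalent.
\begin{enumerate}
\item There is a weak equivalence $Y\to E$ with $Y$ a finite dimensional Lie $n$-groupoid.
\item A chain of weak equivalences connects $E$ to a finite dimensional Lie $\infty$-groupoid.
\item The complex $A(E)_e$ is Fredholm for every $e\in E_0$.
\end{enumerate}
If these hold and $E$ is a Lie $n$-group, then $Y$ can be taken to be a Lie $n$-group with
\[
\dim Y_k=\sum_j\binom kj\dim H_j(A(E)).
\]
No weakly equivalent Lie $\infty$-group has smaller dimension in any degree.
\end{theorem}
\begin{proof}
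Clearly (1) implies (2). A weak equivalence gives a span of hypercovers, and hypercovers are surjective on vertices. So (2) implies (3) by Lemma \ref{lem:inv}.

Assume (3). The identity of a Fredholm complex $C$ is homotopic to a chain map of finite rank in each degree. Consequently, for each $k$ there is a finite dimensional subspace $G\subset Z_k(C)$ such that
\begin{equation}\label{eq:fred}
G\oplus C_{k+1}\to Z_k(C)\quad\text{is split surjective.}
\end{equation}
Apply this to $A(E)_e$ with $k=0$. We obtain a small compact disc $D\to E_0$ centered at $e$, over which $TD\oplus A_1(E)\to A_0(E)$ is split surjective. Put $V_0=TD$.

Suppose that $V$ and $\iota$ have been defined over $D$ in degrees less than $k$. Let $C$ be the cone of $\iota$, with $C_j=V_{j-1}\oplus A_j(E)$, and suppose that $C_j\to Z_{j-1}(C)$ is fiberwise split surjective for $j\le k$. Then $Z_k(C)$ is a vector bundle. Each fiber of $C$ is Fredholm. By \eqref{eq:fred}, openness and compactness, there is a trivial bundle $V_k$ of finite rank and a map $(\partial,\iota)\colon V_k\to Z_k(C)$ such that $V_k\oplus A_{k+1}(E)\to Z_k(C)$ is split surjective over $D$. If $k=n$, then $A_{k+1}(E)=0$, so $Z_n(C)$ has finite rank. In this case we take $V_n=Z_n(C)$ and stop.

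The cone of the resulting map $\iota$ is contractible at each point. By Lemma \ref{lem:open}, the interiors of countably many such discs meet every $\simeq$-class in $E_0$. Their disjoint union is a slice, and Theorem \ref{thm:slice} gives (1).

If $E_0=\ast$, take instead $Y_0=\ast$ and $V=H_*(A(E))$ with zero differential. The dimension is then given by \eqref{eq:dim}. Lemma \ref{lem:inv} and the Dold--Kan theorem show that any weakly equivalent Lie $\infty$-group has at least this dimension at its base point.
\end{proof}

Finally, let $\mathcal M$ be a Lie $n$-algebroid, that is, a finite dimensional differential graded manifold with coordinates in degrees $0$ to $n$. Let $M$ be its base. Linearizing the differential along $M$ gives the tangent complex
\[
V=(V_n\to\cdots\to V_1\to V_0=TM).
\]
Fix $r\ge1$. \v Severa and \v Sira\v n \cite[Sections 4--6]{SS} prove that the differential graded maps $T[1]\Delta^k\to\mathcal M$ of class $C^r$ form a Banach Lie $\infty$-groupoid, which we denote by $\int\mathcal M$. It carries the $C^r$ topology, and its manifold of vertices is $M$.

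In local coordinates, $(\int\mathcal M)_k$ is the manifold of solutions of a Maurer--Cartan equation. Its tangent space at the constant simplex on $x\in M$ is the space of solutions of the linearized equation,
\[
Z^0(\Omega(\Delta^k)\otimes V_x).
\]
Here $V_j$ has cohomological degree $-j$, and $\Omega$ denotes the Banach complex of $C^r$ forms with $C^r$ differential.

\begin{theorem}\label{thm:lie}
For every Lie $n$-algebroid $\mathcal M$, there are a finite dimensional Lie $\infty$-groupoid $Y$ and a weak equivalence $Y\to\int\mathcal M$ such that $Y_0=M$, $A(Y)\cong V$, and
\[
\dim Y_k=\sum_{j=0}^n\binom kj\rk V_j .
\]
\end{theorem}
\begin{proof}
Let $\Omega_W\subset\Omega(\Delta^\bullet)$ be the Whitney forms, which we identify with normalized cochains. Dupont \cite{Dup} constructed a simplicial projection onto $\Omega_W$ and a simplicial chain homotopy between it and the identity; see also \cite[Section 3]{Get}. These operators are built from Poincar\'e homotopies, evaluation at vertices, and multiplication by polynomial forms. They are therefore bounded on $\Omega$. Thus $\Omega=\Omega_W\oplus\Omega'$, where $\Omega'$ is a contractible complex of simplicial Banach spaces.

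The simplicial vector space $Z^0(\Omega_W\otimes V_x)$ corresponds to $V_x$ under the Dold--Kan theorem. Its inclusion gives a chain map $\iota\colon V\to A(\int\mathcal M)$ which is the identity in degree $0$. This map is smooth, since its expression in local coordinates does not depend on $x$.

We claim that the complement $Z^0(\Omega'\otimes V_x)$ has a contractible normalized complex. Because $\Omega'\otimes V_x$ is contractible, its degree $0$ cycles are a retract of its degree $0$ part. They are therefore a retract of $\bigoplus_j\Omega^j(\Delta^\bullet)\otimes(V_j)_x$. This simplicial Banach space is a module over the simplicial ring of polynomial functions on $\Delta^\bullet$. In that ring, a barycentric coordinate on $\Delta^1$ is a path from $0$ to $1$. Multiplication by it is a simplicial homotopy from zero to the identity, through bounded operators. This proves the claim.

So $\iota$ is a homotopy equivalence at each point. Together with the identity of $M$, it forms a slice of $\int\mathcal M\to\ast$. The theorem follows from Theorem \ref{thm:slice} and \eqref{eq:dim}.
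\end{proof}

\begin{remark}
Integration is meant here in the sense of Rogers and Wolfson, as a finite dimensional model of the Banach integration. When $M$ is a point, the result is theirs \cite[Theorem 1.1]{RW}. We have not identified the higher brackets obtained by differentiating $Y$ as in \cite{CdH}. One cannot ask for $Y$ to be a Lie $n$-groupoid, since $\int\mathcal M$ generally has homotopy above degree $n$, and its $n$-strictification need not exist \cite{CF,Hen}.
\end{remark}

\end{document}
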